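\documentclass[aps,prd,twocolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Symmetry Protected New Physics Models of Direct CP Violation in Charm Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four-quark explanations of direct CP violation in $D$ decays are usually
thought to need light mediators, because the same couplings induce
$D^0-\bar D^0$ mixing. We identify a class of exceptions. Among the gauge
invariant four-quark operators of the first two generations that mediate singly
Cabibbo suppressed charm decays, exactly four field contents obey a selection
rule that keeps their phase out of meson mixing, kaon decays and electric dipole
moments. The rule holds to all orders in perturbation theory, up to small Yukawa
couplings. The LHCb data favor one of the four, which has three tree level
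completions. In na\"ive factorization, a color triplet diquark with couplings
below one fits the $D\to\pi^+\pi^-$ and $D\to K^+K^-$ asymmetries for masses
from 15 to about 40~TeV, with no need to tune its phase against $D^0-\bar D^0$
mixing. Earlier explanations of the same pattern use a $Z'$ below 20~GeV or a
diquark near 1~TeV. The operator predicts vanishing asymmetries in
$D^+\to\pi^+\pi^0$ and $D^0\to K^+\pi^-$, and a sum rule for $D^0\to K^-\pi^+$.
\end{abstract}

\maketitle

\section{Introduction}

LHCb has observed CP violation (CPV) in charm decays through
$\Delta A_{\rm CP}=(-15.4\pm2.9)\times10^{-4}$~\cite{LHCb19}. It has also
determined the direct asymmetries in $D^0\to K^+K^-$ and $D^0\to\pi^+\pi^-$
separately~\cite{LHCb22},
\begin{align}
a_{KK}&=(7.7\pm5.7)\times10^{-4},\nonumber\\
a_{\pi\pi}&=(23.2\pm6.1)\times10^{-4},\label{data}
\end{align}
with correlation $0.88$. Their sum vanishes in the U-spin limit of the Standard
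Model (SM), but is measured $2.7\sigma$ away from zero.

Sum rule and dispersive calculations in the SM give asymmetries several times
smaller than observed~\cite{SMsmall}, while large rescattering has been
advocated as a remedy~\cite{SMlarge}. The question remains under
study~\cite{SMnew}. Here we ask what New Physics (NP) could produce
Eq.~(\ref{data}).

Altmannshofer, Primulando, Yu and Yu~\cite{APYY}, building on Ref.~\cite{GKN},
surveyed minimal renormalizable models. They found that four-quark operators can
give a large asymmetry only if the mediator is light, since $D^0-\bar D^0$
mixing is quadratic in the flavor changing coupling and the decay amplitude is
linear in it. Chromomagnetic operators escape this argument thanks to their
chirality structure~\cite{GKN,GIP}. However, they are U-spin singlets and
predict $a_{KK}\simeq-a_{\pi\pi}$, as do all the models of Ref.~\cite{DN}.
Existing models that violate this relation do have light mediators. The $Z'$ of
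Ref.~\cite{Bause} must lie below about 20~GeV, with a weak phase near $\pi/2$.
The sextet diquarks of Refs.~\cite{CGW,DKR} are placed near 1~TeV.

We show that a four-quark operator can be protected against $D^0-\bar D^0$
mixing by a symmetry, and we classify the operators for which this happens. They
are scalar operators, absent from the bases used in the model independent
studies~\cite{IKLP,DN}. The one favored by the data violates U-spin, is chirally
enhanced in $D\to\pi^+\pi^-$, and grows strongly under QCD running. Its mediator
can weigh tens of TeV.

Several ingredients are known. Scalar operators with other flavor assignments
appear in Ref.~\cite{APYY}. The closest recent work is Ref.~\cite{DKR}, which
writes down both chiral couplings of the triplet diquark and the operators they
induce, but finds the triplet suppressed and does not consider the flavor
direction studied here. A diquark that affects doubly Cabibbo suppressed decays
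without affecting mixing was proposed in Ref.~\cite{DG}, and the radiative
stability of flavor specific scalar couplings was studied in
Ref.~\cite{Batell}. To our knowledge the selection rule, the classification and
the resulting heavy models are new. The first two are exact. The mass ranges
rest on factorization and on power counting estimates, which we mark as such.

Sec.~\ref{sec:acp} collects the data. Sec.~\ref{sec:eft} derives the selection
rule and the classification, and Sec.~\ref{sec:tree} presents the models.
Symmetry breaking effects are treated in Sec.~\ref{sec:break} and predictions in
Sec.~\ref{sec:pred}. We conclude in Sec.~\ref{sec:concl}. The appendices contain
the matrix elements, the running and the box diagrams.

\section{CP Asymmetries in Neutral D Meson Decays}\label{sec:acp}

A small amplitude of relative size $r_f$, strong phase $\delta_f$ and weak phase
$\phi_f$ generates the direct asymmetry~\cite{GKN}
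\begin{equation}
a_f=2r_f\sin\delta_f\sin\phi_f ,\label{af}
\end{equation}
up to a sign convention for the phases. We neglect the SM contribution to $a_f$.

Three one-parameter patterns can be fitted to Eq.~(\ref{data}):
\begin{equation}
\begin{array}{c|ccc}
 & a_{\pi\pi}=0 & a_{KK}=-a_{\pi\pi} & a_{KK}=0\\ \hline
\chi^2 & 14.5 & 7.3 & 1.8
\end{array}\label{chi}
\end{equation}
The first is that of the two Higgs doublet and scalar octet models of
Ref.~\cite{APYY}, and the second that of any U-spin singlet. The third arises
for a coupling to down quarks only, a preference also noted in
Refs.~\cite{Bause,Iguro}. It gives
\begin{equation}
a_{\pi\pi}=(16\pm3)\times10^{-4},\label{target}
\end{equation}
which we take as our target. The NP coefficient scales linearly with this input.

For mixing we use the latest LHCb combination~\cite{LHCb26},
$x_{12}=4.2\times10^{-3}$, $y_{12}=6.18\times10^{-3}$,
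$\phi_2^M=4^{+11}_{-10}$~mrad and $\phi_2^\Gamma=19^{+23}_{-24}$~mrad. At
$2\sigma$,
\begin{align}
|x_{12}\sin\phi_2^M|&<1.1\times10^{-4},\nonumber\\
|y_{12}\sin\phi_2^\Gamma|&<4\times10^{-4}.\label{mix}
\end{align}

\section{Effective Hamiltonian Approach}\label{sec:eft}

\subsection{$\Delta F=2$ Effective Hamiltonian}

Let $C_1^D$ multiply $(\bar u_L\gamma^\mu c_L)^2$. The matrix element of this
operator at 3~GeV is $0.08\GeV^4$~\cite{Bazavov}, so that
\begin{equation}
\delta x_{12}=2.7\times10^{4}\TeV^2\,|C_1^D(3\GeV)| .\label{x12}
\end{equation}
Running from 20~TeV reduces $C_1^D$ by a factor $0.7$. At that scale
Eq.~(\ref{mix}) therefore requires
\begin{equation}
|{\rm Im}\,C_1^D|<6\times10^{-9}\TeV^{-2}.\label{CD}
\end{equation}
For the coefficients $C_1^K$ of $(\bar s_L\gamma^\mu d_L)^2$ and $C_4^K$ of
$(\bar s_Rd_L)(\bar s_Ld_R)$ we use the bounds of Ref.~\cite{INP}, in
$\mathrm{TeV}^{-2}$:
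\begin{align}
|{\rm Re}\,C_1^K|&<9\times10^{-7}, & |{\rm Im}\,C_1^K|&<3.4\times10^{-9},\nonumber\\
|{\rm Re}\,C_4^K|&<7\times10^{-9}, & |{\rm Im}\,C_4^K|&<2.6\times10^{-11}.\label{CK}
\end{align}

\subsection{A Selection Rule}\label{sec:rule}

We work in the basis where the up-type Yukawa matrix is diagonal. The doublets
are $Q_1=(u_L,d'_L)$ and $Q_2=(c_L,s'_L)$, with $d'=\sum_jV_{uj}d_j$ and
$s'=\sum_jV_{cj}d_j$. The down-type Yukawa matrix is $(Y_d)_{ij}=V_{ij}y_j$.

By the \emph{symmetric limit} we mean that $y_u$ and all entries of $Y_d$ except
$(Y_d)_{33}$ are set to zero. The charm and top Yukawa couplings are kept. In
this limit every SM vertex, before and after electroweak symmetry breaking,
conserves the number of quarks in each of six classes:
\begin{gather}
\{u_L,d'_L\},\quad\{c_L,s'_L,c_R\},\quad\{u_R\},\nonumber\\
\{d_R\},\quad\{s_R\},\quad\{\text{third generation}\}.\label{classes}
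\end{gather}
The charge $\vec n$ of an operator lists, for each class, its number of fields
minus its number of conjugate fields. Let $|\vec n|=\sum_i|n_i|$. An operator of
dimension six or less contains at most four quark fields, so it has
\begin{equation}
|\vec n|\le4 .\label{norm}
\end{equation}

Now add a complex scalar $\Phi$ of mass $M$, without a vacuum expectation value,
coupled to two quark bilinears of definite flavor,
\begin{equation}
\mathcal L_{\rm int}=\Phi\,(X_1J_1+X_2J_2)+\text{h.c.}\label{L}
\end{equation}
All other interactions are taken to conserve $\Phi$ number. Tree level exchange
generates
\begin{equation}
\frac{z}{M^2}\,O+\text{h.c.},\qquad z=X_1^*X_2,\quad O=J_1^\dagger J_2 .
\end{equation}

Consider any diagram without external $\Phi$ lines. Let it contain $k$ more
vertices $X_2$ than $X_2^*$. Conservation of $\Phi$ number then forces $k$ more
vertices $X_1^*$ than $X_1$. The diagram is thus proportional to $z^k$ (or to
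$z^{*|k|}$ if $k<0$) times powers of $|X_1|^2$ and $|X_2|^2$. In the symmetric
limit it contributes only to operators of charge $k\,\vec n(O)$.

We call $O$ \emph{protected} if $\vec n(O)\ne0$ and no $\Delta C=0$ or
$|\Delta C|=2$ operator of dimension $\le6$ has charge $k\,\vec n(O)$ with
$k\ne0$. Here the operators are those of the five flavor theory below the weak
scale. A $\Delta C=2$ operator has nonzero charge, so it cannot arise at $k=0$.
We obtain the following rule.

\medskip
\emph{If $O$ is protected, then in the symmetric limit, to all orders in
perturbation theory, the $\Delta C=2$ Hamiltonian vanishes through dimension
six, and the $\Delta C=0$ Hamiltonian is independent of the phase of $z$.}
\medskip

The $\Delta C=0$ Hamiltonian includes all operators of dimension $\le6$ for kaon
mixing, $\epsilon'/\epsilon$ and electric dipole moments (EDMs). The rephasings
are anomalous, so the rule says nothing about the QCD angle. We assume
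$\bar\theta=0$, as one must in any model with new phases.

\subsection{$\Delta F=1$ Effective Hamiltonian}\label{sec:class}

\emph{Consider gauge invariant four-quark operators, each made of definite
multiplets of the first two generations, that contain $c\to uq\bar q$ for some
$q=u,d,s$. The protected ones are exactly those with field content}
\begin{align}
A_q&=(\bar Q_1c_R)(\bar Q_1q_R),\nonumber\\
B_q&=(\bar u_RQ_2)(\bar q_RQ_2),\qquad q=d,s.\label{AB}
\end{align}

We first list all field contents. Denote by $Q$, $U$, $D$ the doublets and the
up- and down-type singlets. A four-quark operator that conserves baryon number
either contains each of $Q$, $U$, $D$ as often as its conjugate, or has the form
$\bar QU\bar QD$ or its conjugate~\cite{Warsaw}.

Take the first case. If $q=u$, the field $u$ has the same type as one of the two
$\bar u$, and hence belongs to the same multiplet. If $q=d,s$, then $q$ and
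$\bar q$ are either both right-handed or both left-handed, since $c$ and $u$ are
not of type $D$. In each instance the remaining pair is $\bar Q_1Q_2$ or
$\bar u_Rc_R$. It multiplies either a pair $\bar ff$ from a single multiplet, or
$\bar Q_1Q_2$, or $\bar Q_2Q_1$. This gives the first six rows of
Table~\ref{tab:class}.

In $\bar QU\bar QD$ we must have $U=c_R$ and $D=q_R$. One $\bar Q$ is
$\bar Q_1$, and the other is free. In the conjugate form we must have
$\bar U=\bar u_R$ and $\bar D=\bar q_R$. One $Q$ is $Q_2$, and the other is
free. This gives the last four rows.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcl}
Field content & $k$ & Operator of charge $k\vec n$\\ \hline
$(\bar Q_1Q_2)(\bar ff)$ & 2 & $(\bar u_L\gamma^\mu c_L)^2$\\
$(\bar u_Rc_R)(\bar ff)$ & 2 & $(\bar u_R\gamma^\mu c_R)^2$\\
$(\bar Q_1Q_2)(\bar Q_1Q_2)$ & 1 & $(\bar u_L\gamma^\mu c_L)^2$\\
$(\bar u_Rc_R)(\bar Q_1Q_2)$ & 1 & $(\bar u_R\gamma^\mu c_R)(\bar u_L\gamma_\mu c_L)$\\
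$(\bar Q_1Q_2)(\bar Q_2Q_1)$ & -- & $\vec n=0$, no new phase\\
$(\bar u_Rc_R)(\bar Q_2Q_1)$ & 1 & $\bar u_R\,\sigma\!\cdot\!G\,u_L$\\
$(\bar Q_1c_R)(\bar Q_2q_R)$ & 1 & $\bar d'_L\,\sigma\!\cdot\!G\,q_R$\\
$(\bar u_RQ_2)(\bar q_RQ_1)$ & 1 & $(\bar u_Ru_L)(\bar q_Rs'_L)$\\
$A_q$ & & none\\
$B_q$ & & none
\end{tabular}
\end{ruledtabular}
\caption{All field contents that mediate $c\to uq\bar q$. The last column gives
a $\Delta C=0$ or $\Delta C=2$ operator allowed by the charges of
Eq.~(\ref{classes}). The operators of the fifth row are Hermitian.}
\label{tab:class}
\end{table}

The table shows that the first eight rows are not protected. It remains to show
that $A_q$ and $B_q$ are. Both have $|\vec n|=4$. By Eq.~(\ref{norm}) only
$k=\pm1$ is possible, and by Hermiticity we may take $k=1$. An operator with
this charge has four quark fields in prescribed classes and no derivatives.

For $A_q$ the fields are $q_R$, two of $\{\bar u_L,\bar d'_L\}$ and one of
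$\{c_L,s'_L,c_R\}$. The first three are right-handed spinors, so Lorentz
invariance makes the fourth $c_R$. Electric charge then selects
$\bar u_L\bar d'_L$.

For $B_q$ the fields are $\bar u_R$, $\bar q_R$ and two of $\{c_L,s'_L,c_R\}$.
Electric charge requires one $s'_L$ and one charm field. Lorentz invariance
makes the latter $c_L$.

In both cases the operator has $\Delta C=1$. This completes the classification.
\medskip

The data discriminate among the four. The operators $A_s$ and $B_d$ contain the
doubly Cabibbo suppressed transition $c\to ud\bar s$ at full strength. In the
U-spin limit they give (Appendix~\ref{app:me})
\begin{equation}
a_{K^+\pi^-}=-\cot^2\theta_C\,(a_{KK}+a_{\pi\pi}).\label{DCS}
\end{equation}
For the central values in Eq.~(\ref{data}) this is $-6\%$, whereas the measured
value is $(-0.7\pm0.6)\%$~\cite{LHCbKpi}. In factorization $B_s$ gives the first
pattern of Eq.~(\ref{chi}) and $A_d$ gives the third. We therefore study $A_d$.

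There are two gauge invariant operators of this type,
\begin{align}
S_1&=(\bar d'_\alpha P_Rc_\alpha)(\bar u_\beta P_Rd_\beta)
-(\bar u_\alpha P_Rc_\alpha)(\bar d'_\beta P_Rd_\beta),\nonumber\\
S_2&=(\bar d'_\alpha P_Rc_\beta)(\bar u_\beta P_Rd_\alpha)
-(\bar u_\alpha P_Rc_\beta)(\bar d'_\beta P_Rd_\alpha),\label{S}
\end{align}
where $\alpha,\beta$ are color indices. At the scale $M$ we write
\begin{equation}
\mathcal H_{\rm eff}=\frac{z}{M^2}\,(c_1S_1+c_2S_2)+\text{h.c.},
\end{equation}
absorbing an overall sign into $z$.

It may seem surprising that these operators produce an asymmetry at all. For
$m_d=0$ the phase of $z$ can be absorbed into $d_R$. But the quark condensate
also breaks this symmetry, and for $\bar\theta=0$ it aligns with the phase of
$m_d$, however small $m_d$ is. Short distance effects of the new phase must
therefore pay a small Yukawa coupling. The decay amplitude is instead
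proportional to
\begin{equation}
\chi=\frac{2m_\pi^2}{m_c(m_u+m_d)}\simeq5.2\qquad(\mu=2\GeV),
\end{equation}
which stays finite in the chiral limit.

With na\"ive factorization and leading order running (Appendices~\ref{app:me}
and~\ref{app:rg}),
\begin{equation}
r_{\pi\pi}=\frac{\sqrt2\,\chi K}{8G_F|V_{cd}|a_1}\frac{|z|}{M^2}
=0.33\TeV^2\,K\frac{|z|}{M^2}.\label{r}
\end{equation}
Here $a_1=1.06$ is the SM coefficient, and $K$ contains the color factors and
the running. There is no contribution to $D\to K^+K^-$ in this approximation.

We cannot compute the strong phase or the corrections to factorization. We
collect them in
\begin{equation}
\xi=\kappa\sin\delta_{\pi\pi}\sin\phi_{\pi\pi},
\end{equation}
where $\kappa$ is the true $r_{\pi\pi}$ divided by Eq.~(\ref{r}). For
comparison, Ref.~\cite{APYY} allows $\xi$ up to 3, and Ref.~\cite{Bause} assumes
maximal phases. Eq.~(\ref{af}) becomes
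\begin{equation}
a_{\pi\pi}=16\times10^{-4}\;\xi\,|z|\left(\frac{\Lambda}{M}\right)^2,\quad
\Lambda=20.3\sqrt K\TeV.\label{master}
\end{equation}

\section{New Physics Contributions at Tree Level}\label{sec:tree}

All four fields in $A_d$ are right-handed spinors. No pair of them forms a
Lorentz vector, so a renormalizable tree level mediator must be a scalar. The
pairing $(\bar Q_1c_R)(\bar Q_1d_R)$ requires a weak doublet, either a color
singlet or an octet. The pairing $(\bar Q_1\bar Q_1)(c_Rd_R)$ requires a weak
singlet diquark. Fermi statistics forbids a color sextet from coupling to
$Q_1Q_1$, which leaves the triplet. These three mediators, familiar from the
general tree level dictionary~\cite{dict}, are listed in Table~\ref{tab:med}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\Phi$ & $(c_1,c_2)$ & $K$ without running & $K$ & $\Lambda$ [TeV]\\ \hline
$(3,1)_{-1/3}$ & $(1,-1)$ & $1/3$ & 4.0 & 41\\
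$(1,2)_{1/2}$ & $(1,0)$ & $7/6$ & 9.3 & 62\\
$(8,2)_{1/2}$ & $(-\frac16,\frac12)$ & $2/9$ & 1.1 & 21
\end{tabular}
\end{ruledtabular}
\caption{The tree level completions of $A_d$, with $K$ evaluated for
$M=20$~TeV. A factor of two in $M$ changes $K$ by about $10\%$.}
\label{tab:med}
\end{table}

\subsection{Scalar Diquark}

Our main model is the color triplet, with baryon number imposed:
\begin{equation}
\mathcal L_{\rm int}=\epsilon^{\alpha\beta\gamma}\Phi_\gamma
\left(X_1\,\overline{u^c_{L\alpha}}\,d'_{L\beta}
+X_2\,\overline{c^c_{R\alpha}}\,d_{R\beta}\right)+\text{h.c.}\label{diquark}
\end{equation}
The first term is the $SU(2)_L$ singlet made from $Q_1Q_1$. In two-component
notation, $\Phi$ exchange gives
$(\delta_{\alpha\rho}\delta_{\beta\sigma}-\delta_{\alpha\sigma}\delta_{\beta\rho})
(\bar u_\rho\bar d'_\sigma)(c_\alpha d_\beta)$. The identity
\begin{equation}
(\bar u\bar d')(c\,d)=-(\bar uc)(\bar d'd)-(\bar ud)(\bar d'c)
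\end{equation}
turns this into $S_1-S_2$.

At the matching scale the two matrix elements nearly cancel, in line with the
suppression reported in Ref.~\cite{DKR}. QCD running removes the cancellation
and raises $K$ from $1/3$ to $4.0$. As a benchmark we take
\begin{equation}
M=20\TeV,\quad|X_1|=|X_2|=0.7,\quad\xi=0.5,\label{bench}
\end{equation}
which corresponds, for example, to $\kappa=1$ and
$\delta_{\pi\pi}=\phi_{\pi\pi}=\pi/4$. It has
$|z|/M^2=1.2\times10^{-3}\TeV^{-2}$ and gives $a_{\pi\pi}=16\times10^{-4}$.
Three constraints need to be examined in the symmetric limit.

(i) $D^0-\bar D^0$ mixing is not generated at short distance. To see what is
gained, suppose that an operator from the first two rows of
Table~\ref{tab:class} had the same coefficient. Its box diagram
(Appendix~\ref{app:box}) would give
\begin{equation}
|C_1^D|=\frac{n\,|z|^2}{128\pi^2M^2}\simeq5n\times10^{-7}\TeV^{-2},
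\end{equation}
with $n$ a group theory factor of order one. For $\phi_{\pi\pi}=\pi/4$ this
exceeds Eq.~(\ref{CD}) by a factor $80n$. At fixed $z/M^2$ it grows as $M^2$,
and so would restrict the mass to $M\lesssim2\TeV/\sqrt n$.

(ii) The $k=0$ operator $(\bar d'_L\gamma^\mu d'_L)^2$ is allowed and
contributes to kaon mixing. Appendix~\ref{app:box} gives
\begin{equation}
|C_1^K|=\frac{|X_1|^4|V_{ud}V_{us}|^2}{64\pi^2M^2}.\label{C1K}
\end{equation}
Its phase is that of $(V_{us}^*V_{ud})^2$, so it affects $\Delta m_K$ but not
$\epsilon_K$. Eq.~(\ref{CK}) requires $|X_1|^2<0.11\,M/\mathrm{TeV}$. This holds
for all $|X_1|\le1$ once $M>10$~TeV, and the benchmark uses $5\%$ of the bound.
The tree level $\Delta S=1$ operator proportional to $|X_1|^2$ has the phase of
the SM tree amplitude and gives no new CPV.

(iii) For $M\ge15$~TeV the diquark cannot be produced at the LHC. It induces
$ud$ contact interactions with coefficient $|X_1|^2/2M^2$, which is
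$6\times10^{-4}\TeV^{-2}$ at the benchmark. CMS excludes left-handed contact
scales $\Lambda_{LL}$ up to 17~TeV or 37~TeV, depending on the sign~\cite{CMS}.
In that normalization the $ud$ coefficient is $4\pi/\Lambda_{LL}^2$, or
$4\times10^{-2}$ and $9\times10^{-3}\TeV^{-2}$. We have not recast the search,
but the benchmark is 15 times below the stronger limit. The terms involving
$X_2$ are of the same size and need a charm quark in the initial or final state.

For couplings no larger than one, Eq.~(\ref{target}) is thus reproduced for
\begin{equation}
15\TeV\le M\lesssim41\sqrt\xi\TeV.\label{window}
\end{equation}
This range is open for $\xi\gtrsim0.15$, so neither maximal phases nor enhanced
matrix elements are needed. The lower end is chosen only to avoid a discussion
of resonance searches.

\subsection{Scalar Doublets}

Doublets with other flavor structures were applied to charm CPV in
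Refs.~\cite{HN,APYY,DN}. The protected choice is
\begin{equation}
\mathcal L_{\rm int}=X_1^*\,\bar Q_1\tilde\Phi\,c_R+X_2\,\bar Q_1\Phi\,d_R+\text{h.c.},
\end{equation}
with $\Phi=\Phi^aT^a$ for the octet~\cite{MW}. Since the potential conserves
$\Phi$ number, the neutral component is a complex field. Its couplings to
$\bar u_Lc_R$ and $\bar s_Ld_R$ then give no tree level mixing. The box diagrams
give
\begin{equation}
|C_1^K|=n\,\frac{(|X_1|^4+|X_2|^4)|V_{ud}V_{us}|^2}{128\pi^2M^2},\label{C1Kd}
\end{equation}
with $n=1$ for the singlet and $n=11/18$ for the octet. Eq.~(\ref{CK}) is
satisfied for $|X_i|\le1$ and $M\ge15$~TeV. The color singlet reaches
$62\sqrt\xi$~TeV, the largest mass of the three. Both doublets, however, need a
more precise flavor alignment than the diquark, as discussed below.

\section{Symmetry Breaking Effects}\label{sec:break}

We now restore the couplings dropped in the symmetric limit. The powers of
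Yukawa couplings and of $\lambda=\sin\theta_C$ below follow from symmetry. The
numbers are order of magnitude estimates for the benchmark~(\ref{bench}), and
scale as $1/\xi$.

\subsection{Short Distance Contributions}

The Wilson coefficients at the weak scale are power series in the five light
Yukawa couplings. There, $y_d\simeq1.5\times10^{-5}$, $y_s\simeq3\times10^{-4}$,
$y_c\simeq3.6\times10^{-3}$ and $y_b\simeq0.016$. The largest symmetry breaking
entry is $y_b|V_{cb}|$.

Consider flipping the sign of all five light right-handed quarks. The coupling
$z$ and all four-quark operators are even, while Yukawa couplings and dipole
operators are odd. Four-quark coefficients therefore contain an even number of
light Yukawa couplings, and dipole coefficients an odd number. All the effects
below also need a loop, for which we take
$\ell=\ln(M^2/m_c^2)/16\pi^2\simeq0.12$. We discuss $k=1$, since larger $k$
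requires further small couplings.

(i) A $\Delta C=2$ operator has no $d_R$ field, so its coefficient contains
$y_d$. It needs one more light Yukawa coupling. This must be $y_c$ or $y_u$,
because $y_s$ and $y_b$ come in pairs. Second generation number must also change
by at least one unit more than $z$ supplies, which costs a factor $\lambda$.
Hence
\begin{equation}
|C^D|\sim\ell\,y_cy_d\lambda\,\frac{|z|}{M^2}\sim2\times10^{-12}\TeV^{-2},
\end{equation}
about three orders of magnitude below Eq.~(\ref{CD}).

(ii) A $\Delta S=2$ operator has no $c_R$ field, so its coefficient contains
$y_c$. If its $d_R$ number is one, it has the fields
$\bar s_R\bar s_Ld_Rd_L$. It then needs $y_s$ and three units of second
generation number. Otherwise it needs $y_d$ and at least one unit. Hence
\begin{align}
|C^K|&\sim\ell\,y_c\max(y_s\lambda^3,y_d\lambda)\frac{|z|}{M^2}\nonumber\\
&\sim2\times10^{-12}\TeV^{-2}.
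\end{align}
This is ten times below the strongest bound in Eq.~(\ref{CK}). More recent fits
are tighter by a factor of a few, which makes $\epsilon_K$ the most sensitive
short distance probe.

(iii) Any other $\Delta C=0$ four-quark operator needs two light Yukawa
couplings, at least one of which breaks the symmetry. Its coefficient is at most
of order
\begin{equation}
\ell\,y_b^2|V_{cb}|\frac{|z|}{M^2}\sim2\times10^{-9}\TeV^{-2}.
\end{equation}
The only dipole that can be reached with one Yukawa coupling is
$\bar u_L\sigma^{\mu\nu}c_R$. The $\Delta C=0$ dipoles therefore need three, and
are bounded by $m_b$ times the same expression. We use the generous conversions
$\delta(\epsilon'/\epsilon)\lesssim10^3\TeV^2\,|C|$~\cite{ABBS} and
$d_n\lesssim e\,m_b|C|$. They give $\delta(\epsilon'/\epsilon)\lesssim10^{-5}$
and $d_n\lesssim10^{-28}\,e\,$cm. The measured $\epsilon'/\epsilon$ is
$1.7\times10^{-3}$, and the limit on $d_n$ is
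$1.8\times10^{-26}\,e\,$cm~\cite{nEDM}.

(iv) The $k=0$ terms can carry the SM phase. Because $\Phi$ does not couple to
the top quark, this takes two loops or a factor $y_c^2$. We estimate
${\rm Im}\,C_1^K\lesssim\ell^2\lambda\,{\rm Im}(V_{td}^*V_{ts})|X_i|^2/M^2
\sim5\times10^{-10}\TeV^{-2}$, again below Eq.~(\ref{CK}).

\subsection{Long Distance Contributions}

The selection rule does not apply to hadronic matrix elements of the NP operator
combined with a second weak interaction. Such terms are known from
$D^0-\bar D^0$ mixing~\cite{LD} and from the neutron EDM~\cite{MU}. In an
expansion in $1/m_c$ they start with six-quark operators. On dimensional grounds
they act like four-quark operators with coefficient $\rho\,C$, where
$C\simeq5|z|/M^2$ is the coefficient of $S_1$ at 2~GeV and
\begin{equation}
\rho=\frac{4G_F}{\sqrt2}\frac{|\langle\bar dd\rangle|}{m_c}\simeq6\times10^{-7}.
\end{equation}

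For $\epsilon'/\epsilon$ and $d_n$ this is comparable to item (iii). For
$\Delta S=2$ there is a further factor $\lambda^3$, giving
$C_1^K\sim4\times10^{-11}\TeV^{-2}$. For $\Delta C=2$ there is a factor
$\lambda$, and Eq.~(\ref{x12}) gives
\begin{equation}
\delta x_{12}\sim2\times10^{-5}.\label{dx}
\end{equation}

The absorptive part can be bounded with the Cauchy--Schwarz inequality. For the
singly Cabibbo suppressed (SCS) intermediate states, which dominate,
\begin{equation}
|\delta y_{12}|\le\frac2\Gamma\sqrt{\Gamma^{\rm NP}_{\rm SCS}\Gamma^{\rm SM}_{\rm SCS}}
\lesssim10^{-4}.\label{dy}
\end{equation}
In the last step we used $\Gamma^{\rm SM}_{\rm SCS}\lesssim0.1\,\Gamma$ and the
parton level estimate
$(\Gamma^{\rm NP}_{\rm SCS}/\Gamma^{\rm SM}_{\rm SCS})^{1/2}
\lesssim C/(4\sqrt2G_F\lambda)\simeq4\times10^{-4}$.

Eqs.~(\ref{dx}) and~(\ref{dy}) satisfy Eq.~(\ref{mix}) for $\xi\gtrsim0.15$. At
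fixed $a_{\pi\pi}$ they do not grow with $M$, and so set no upper limit on the
mass.

\subsection{Flavor Alignment}

The models assume that $\Phi$ couples along mass eigenstates of the up-type
quarks and of $d_R$. We do not explain this alignment, but we can estimate how
accurate it must be and whether loops spoil it.

Admixtures of $Q_2$ in $Q_1$, or of $u_R$ in $c_R$, generate EDMs. They should
be below roughly $10^{-3}$. The largest radiative admixture is of order
$\ell|z|m_d/m_c\sim3\times10^{-4}$.

An admixture $d_R\to d_R+\vartheta s_R$ generates $C_4^K$. Rediagonalizing $Y_d$
after running~\cite{AK} induces
\begin{align}
{\rm Re}\,\vartheta&\sim\ell\,\frac{m_d}{m_s}\lambda|X_1|^2\sim6\times10^{-4},\nonumber\\
{\rm Im}\,\vartheta&\sim\ell\,\frac{m_d}{m_s}{\rm Im}(V_{td}^*V_{ts})\sim10^{-6}.
\end{align}
The diquark gives $C_4^K\sim|z|^2\lambda\vartheta/16\pi^2M^2$. It tolerates
${\rm Re}\,\vartheta\lesssim10^{-2}$ and
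${\rm Im}\,\vartheta\lesssim3\times10^{-5}$, so its alignment is radiatively
stable. The doublets give $C_4^K\sim|X_2|^2\lambda\vartheta/M^2$ at tree level.
They need ${\rm Im}\,\vartheta\lesssim10^{-7}$--$10^{-6}$, which calls for some
tuning or for $|X_2|\ll|X_1|$.

\section{Predictions}\label{sec:pred}

The following consequences of Eq.~(\ref{S}) hold for all three mediators and do
not use factorization.

(i) The SCS parts of $S_1$ and $S_2$ are antisymmetric under
$\bar u_L\leftrightarrow\bar d_L$. This pair is an isosinglet, so the operators
are pure $\Delta I=1/2$. The $\pi^+\pi^0$ state has $I=2$, and therefore
\begin{equation}
a(D^+\to\pi^+\pi^0)=0
\end{equation}
up to isospin breaking. The models thus pass this null test of the
SM~\cite{GKZ}. The $Z'$ models of Ref.~\cite{Bause} instead predict
$(1\text{--}2)\times10^{-3}$.

(ii) The operators cannot create an $\bar s$ antiquark. They generate no
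asymmetry in $D^0\to K^+\pi^-$.

(iii) Through the strange component of $d'$ they contribute to Cabibbo favored
decays. In the U-spin limit (Appendix~\ref{app:me}),
\begin{equation}
a_{K^-\pi^+}=-\tan^2\theta_C\,(a_{KK}+a_{\pi\pi}).\label{CF}
\end{equation}
Eq.~(\ref{data}) gives $(-1.7\pm0.6)\times10^{-4}$, up to U-spin breaking.
Cabibbo favored modes are used to calibrate the measurement of $a_{KK}$. An
effect of this size is below the present error, but will matter at a precision
of $10^{-4}$.

\section{Conclusions}\label{sec:concl}

The link between $D^0-\bar D^0$ mixing and light mediators found in
Ref.~\cite{APYY} does not hold for all four-quark operators. Our findings are as
follows.

\begin{itemize}
\item Exactly four field contents of the first two generations, given in
Eq.~(\ref{AB}), are protected. In the symmetric limit they generate no
$\Delta C=2$ operator and no new phase in any $\Delta C=0$ operator, through
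dimension six and at any loop order.
\item The data favor $(\bar Q_1c_R)(\bar Q_1d_R)$. It fits the two LHCb
asymmetries with $\chi^2=1.8$, compared with $7.3$ for a chromomagnetic
operator. Its only renormalizable tree level mediators are a triplet diquark and
two weak doublets.
\item The diquark works for masses from 15~TeV to about $41\sqrt\xi$~TeV, with
couplings below one and a generic phase. This is about a thousand times heavier
than the $Z'$ of Ref.~\cite{Bause}, and more than ten times heavier than the
diquark of Ref.~\cite{DKR}.
\item The color singlet doublet reaches about $62\sqrt\xi$~TeV, but both
doublets need a more delicate alignment.
\end{itemize}

The classification treats one field content at a time, so it does not cover
cancellations between different operators. The mass ranges depend on the
uncalculated hadronic factor $\xi$. Within these limits, NP in charm decays need
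not be within reach of direct searches. It can still be tested through
$D^+\to\pi^+\pi^0$, the sum rule~(\ref{CF}), and CPV in $D^0-\bar D^0$ mixing at
the level of $10^{-5}$.

\appendix

\section{Hadronic Matrix Elements}\label{app:me}

Let $\langle\cdot\rangle=\langle\pi^+\pi^-|\cdot|D^0\rangle$. We use the basis
of Ref.~\cite{APYY} with $s\to d$ and $P_L\to P_R$. Thus
$O_{S1}=(\bar uP_Rd)(\bar dP_Rc)$, $O_{S2}$ is its color crossed partner, and
$O_{T1,T2}$ are the corresponding tensor operators, with
$\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$. The Fierz identity
\begin{equation}
(\bar u_\alpha P_Rc_\alpha)(\bar d_\beta P_Rd_\beta)=-\tfrac12O_{S2}-\tfrac18O_{T2}
\end{equation}
and its color crossed version give, for the SCS components,
\begin{align}
S_1/V_{ud}^*&=O_{S1}+\tfrac12O_{S2}+\tfrac18O_{T2},\nonumber\\
S_2/V_{ud}^*&=\tfrac12O_{S1}+O_{S2}+\tfrac18O_{T1}.\label{fierz}
\end{align}
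In na\"ive factorization $\langle O_{S2}\rangle=\langle O_{S1}\rangle/3$ and
$\langle O_{T1,T2}\rangle=0$. The equations of motion give~\cite{APYY}
\begin{equation}
|\langle O_{S1}\rangle|=\frac\chi8\,|\langle(\bar ud)_{V-A}(\bar dc)_{V-A}\rangle|.
\end{equation}
Hence $\langle S_i\rangle=V_{ud}^*\,w_i\langle O_{S1}\rangle$ with
$w=(7/6,5/6)^T$. Dividing by the SM amplitude, whose coefficient is
$G_F|V_{cd}V_{ud}|a_1/\sqrt2$, gives Eq.~(\ref{r}). We use $m_c=1.09$~GeV and
$m_u+m_d=6.86$~MeV at 2~GeV.

We have left out the annihilation term
$\langle\pi^+\pi^-|\bar dd|0\rangle\langle0|\bar u\gamma_5c|D^0\rangle$. It
carries the phase of the pion scalar form factor and is one source of
$\delta_{\pi\pi}$. Its effect is part of $\xi$. Annihilation and rescattering
can also produce a nonzero $a_{KK}$.

For the U-spin relations, write the light flavor structure of an operator as
$\bar q_ih_{ij}q_j$ with $i,j\in\{d,s\}$, and let $\theta=\theta_C$. The SM has
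$h_{ss}=-h_{dd}=\sin\theta\cos\theta$, $h_{sd}=\cos^2\theta$ and
$h_{ds}=-\sin^2\theta$. Let $m_{ij}$ be the corresponding real matrix for the NP
operator, with the weak phase factored out. The $D^0$ is a U-spin singlet. Its
amplitude into $(q_i\bar u)(u\bar q_j)$ is therefore
\begin{equation}
\mathcal A_{ij}=T\,h_{ij}+e^{i\phi}\left(N\,m_{ij}+N'\delta_{ij}\,{\rm tr}\,m\right).
\end{equation}
Let $\omega=2\sin\phi\,{\rm Im}(N/T)$. The $N'$ term cancels in the sum of the
SCS asymmetries, and
\begin{gather}
a_{KK}+a_{\pi\pi}=\omega\,\frac{m_{ss}-m_{dd}}{\sin\theta\cos\theta},\nonumber\\
a_{K^-\pi^+}=\omega\,\frac{m_{sd}}{\cos^2\theta},\qquad
a_{K^+\pi^-}=-\omega\,\frac{m_{ds}}{\sin^2\theta}.
\end{gather}
The nonzero entries of $m$ are
\begin{align}
A_d:&\quad m_{dd}=\cos\theta, & m_{sd}&=\sin\theta,\nonumber\\
B_s:&\quad m_{ss}=\cos\theta, & m_{sd}&=-\sin\theta,\nonumber\\
A_s:&\quad m_{ds}=\cos\theta, & m_{ss}&=\sin\theta,\nonumber\\
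B_d:&\quad m_{ds}=\cos\theta, & m_{dd}&=-\sin\theta.
\end{align}
The first two lines give Eq.~(\ref{CF}) and the last two give Eq.~(\ref{DCS}).

\section{Anomalous Dimensions}\label{app:rg}

For three colors, the leading order QCD anomalous dimension matrix of
$(O_{S1},O_{S2},O_{T1},O_{T2})$ is~\cite{BMU,APYY}
\begin{equation}
\gamma_{ST}=\begin{pmatrix}
-16&0&\frac13&-1\\ -6&2&-\frac12&-\frac76\\
16&-48&\frac{16}3&0\\ -24&-56&6&-\frac{38}3\end{pmatrix}.
\end{equation}
By Eq.~(\ref{fierz}), $S_1$ and $S_2$ correspond to the row vectors
$v_1=(1,\frac12,0,\frac18)$ and $v_2=(\frac12,1,\frac18,0)$. One finds
\begin{align}
v_1\gamma_{ST}&=(-22,-6,\tfrac56,-\tfrac{19}6)=-\tfrac{76}3v_1+\tfrac{20}3v_2,\nonumber\\
v_2\gamma_{ST}&=(-12,-4,\tfrac13,-\tfrac53)=-\tfrac{40}3v_1+\tfrac83v_2 .
\end{align}
The two operators close under renormalization. Their $2\times2$ matrix $\gamma$
has eigenvalues $(-34\mp2\sqrt{241})/3=-21.68,\,-0.98$.

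With $c=(c_1,c_2)$ we have $K=c\,e^{-\gamma t}w$, where
\begin{align}
t={}&\frac1{14}\ln\frac{\alpha_s(m_t)}{\alpha_s(M)}
+\frac3{46}\ln\frac{\alpha_s(m_b)}{\alpha_s(m_t)}\nonumber\\
&+\frac3{50}\ln\frac{\alpha_s(2\GeV)}{\alpha_s(m_b)}.
\end{align}
We take $\alpha_s=0.068$, $0.108$, $0.224$ and $0.30$ at 20~TeV, $m_t$, $m_b$
and 2~GeV, so that $t=0.098$. Decomposing $w$ into eigenvectors gives
\begin{align}
K={}&(1.104\,c_1+0.605\,c_2)\,e^{21.68\,t}\nonumber\\
&+(0.063\,c_1+0.229\,c_2)\,e^{0.98\,t}.
\end{align}
The two exponentials equal $8.4$ and $1.1$, which yields Table~\ref{tab:med}.
For the diquark, $c\,e^{-\gamma t}=(5.0,-2.2)$. We neglect electroweak running.

\section{Box Diagrams}\label{app:box}

A box with two scalars and two massless quarks involves
\begin{equation}
\int\!\frac{d^4k}{(2\pi)^4}\frac{k^\mu k^\nu}{k^4(k^2-M^2)^2}
=-\frac{i\,g^{\mu\nu}}{64\pi^2M^2}.
\end{equation}
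Including a factor $1/2$ for the two identical currents, the coefficient has
magnitude $n/(128\pi^2M^2)$ times the four couplings. For a color singlet, $n=1$
for each scalar component that contributes. For the octet,
$T^aT^b\otimes T^bT^a$ gives $n=\frac7{12}+\frac1{36}=\frac{11}{18}$. In the
doublet models the charged scalar gives the $|X_1|^4$ term and the neutral
scalar the $|X_2|^4$ term of Eq.~(\ref{C1Kd}).

For the diquark, with external colors $i,j,k,l$,
\begin{equation}
\epsilon^{\alpha i\gamma}\epsilon^{\alpha j\gamma'}
\epsilon^{\alpha'k\gamma'}\epsilon^{\alpha'l\gamma}
=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}.
\end{equation}
The two terms give the same operator by a Fierz identity. Hence $n=2$, which is
Eq.~(\ref{C1K}).

The box with one $W$ and one diquark does not contribute to $C_1^K$. The $W$
carries no color, so the two incoming $d'_L$ fields would be antisymmetric in
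color. In a dimension six operator they also form a Lorentz scalar. Such a pair
of identical fermion fields vanishes.

\end{document}
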